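# Ignition and stationary propagation of exothermic transition fronts in anharmonic conservative lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study exothermic transition fronts in a conservative lattice with nonlinear springs and two convex on-site wells of arbitrary shape, separated by a low and narrow barrier. We prove that one particle placed in the stable well ignites a front that propagates forever, whatever happens in the oscillatory tail. The velocity grows as the eighth root of the ratio of the exothermic effect $Q$ to the barrier height $E_b$. In higher dimensions the swept region is close to a ball of the $\ell^{4/3}$ norm. The chain has an exact travelling front with a periodic nonlinear tail, and every ignited motion approaches it near the front, up to an error exponentially small in the velocity. The known relation between the tail energy and the group velocity fails for anharmonic wells. For two parabolic wells we also find the exact asymptotic form of the nonstationary tail. Its edge is a Fresnel pattern, which throws particles back over the barrier when $Q/E_b$ exceeds a universal value close to 46.

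---

Many structural transitions and solid-state reactions are exothermic. A narrow front converts a metastable phase into a stable one and leaves the released energy behind as lattice vibrations. The standard microscopic model is a chain of particles in a non-degenerate double-well potential. Without friction nothing damps the vibrations, and their total energy grows without bound. It is therefore not evident that a local disturbance produces a front, that the front selects a velocity, or that it survives the growing disorder behind it.

Smirnov, Gendelman and Manevitch [1] simulated such a chain with linear springs and two parabolic wells, starting from one displaced particle. They observed a stationary front followed by a nonstationary tail. An energy balance gave the mean energy per particle behind the front as

$$\mathcal E=\frac{QV}{V-V_{gr}},\tag{1}$$

where $V$ is the front velocity and $V_{gr}$ is the group velocity of the tail. They estimated $V$ from an exponential ansatz and expected (1) to hold for a wide class of potentials. Nonlinear springs and general wells were left open.

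For parabolic wells, travelling waves with an infinite tail are known in closed form [2,3]. Carpio [4] studied the stability of fast waves of this kind under small perturbations, by comparing their leading edges. Stability for the sinusoidal potential has been examined numerically [5]. Buffoni, Schwetlick and Zimmer [6] proved the existence of travelling waves for linear springs and nearly parabolic wells of equal depth. Shiroky and Gendelman treated nonlinear springs by simulation and reduced models [7], and described the piecewise linear chain by a map for the successive transitions [8]. As far as we know, neither ignition from rest nor persistence for all time has been proved for an anharmonic conservative lattice of this type.

In this Letter we prove both for strongly exothermic transitions, with no smallness condition on the anharmonicity (Theorems 1 and 2). The argument requires no knowledge of the distant tail. It shows that the moment at which a particle crosses the barrier is fixed by its neighbors, with a rapidly fading memory of more remote particles. We then return to the model of [1], with no restriction on $Q/E_b$, and determine its tail (Theorem 3).

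The Hamiltonian of the lattice $\mathbb Z^d$ is

$$H=\sum_n\Big[\tfrac12\dot\varphi_n^2+\sum_{i=1}^dW(\varphi_{n+e_i}-\varphi_n)+U(\varphi_n)\Big],\qquad U'=P-F.\tag{2}$$

We fix any $M\ge1$ and assume that $W(0)=W'(0)=U(0)=P(0)=0$ and

$$M^{-1}\le W''\le M,\qquad |W'''|\le M,\qquad M^{-1}\le P'\le M,\tag{3}$$

where $P$ need only be Lipschitz. The barrier is described by $F$, the distribution function of any probability measure $\mu$ on $[b,b_+]$, with $b_+=(1+\eta)b$. The unit of displacement is thus chosen so that $F$ rises from 0 to 1. Both smooth barriers and cusps ($\eta=0$) are included.

The metastable state is $\varphi=0$. The stable state $\varphi_f$ satisfies $P(\varphi_f)=1$ and $U(\varphi_f)=-Q$. Put

$$c^2=W''(0),\qquad \epsilon=(24b/c^2)^{1/4},\qquad \rho=\epsilon^2+\eta.\tag{4}$$

The ratio $Q/E_b$ is of order $\epsilon^{-8}$. Until Theorem 3, $\epsilon$ and $\eta$ are sufficiently small. This threshold, the positive constants $C,\gamma$, and the constants in $O(\cdot)$ depend only on $M$ and $d$, unless stated otherwise.

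A motion is called *ignited* if $M^{-1}\le\varphi_n(0)\le M$ and $|\dot\varphi_n(0)|\le M$ on a finite nonempty seed, while all other particles start at rest at 0. For $d=1$ we place the seed in $n\le0$. When $W$ is even, the half-chain with a free end used in [1] corresponds to the motions with mirror symmetry.

At a jump of $F$ the force may take any value between the one-sided limits. Solutions that are bounded in $n$ on finite time intervals exist, by smoothing $F$ and applying the Arzelà–Ascoli theorem. Our statements hold for all such solutions. Let $t_n(\beta)$ be the first time at which $\varphi_n\ge\beta$, and let $s_n=t_n(b)$.

**Theorem 1.** *In an ignited motion every particle outside the seed passes the barrier. With $\|n\|=(\sum_i|n_i|^{4/3})^{3/4}$, every limit point of $s_n/(\epsilon\|n\|)$ as $\|n\|\to\infty$ equals $1+O(\rho)$.*

For the chain we can say much more. Let $X(t)$ solve $\ddot X=1-P(X)$ with $X(0)=\dot X(0)=0$. This is the oscillation of an isolated particle in the stable well. Denote its period by $\Pi$.

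**Theorem 2.** *Let $d=1$. There is an exact solution $\varphi_n=\phi(t-nT)$, with $\phi(0)=b$ and $T=1/V=\epsilon[1+O(\rho)]$, that has the following properties.*

*(a) The profile $\phi$ decays exponentially as $t\to-\infty$ and passes the barrier once. As $t\to\infty$ it converges exponentially to a periodic wave of period $\Pi+O(\epsilon)$. The mean energy per particle of this wave, counted from the stable state, is*

$$\mathcal E=Q+\frac{c^2\langle\dot X^2\rangle}{V^2}+O(V^{-3}).\tag{5}$$

*(b) Fix $\tau<\Pi$, and let the constants and the smallness threshold depend also on $\Pi-\tau$. Every ignited motion satisfies, for all $n\ge4$,*

$$|s_{n+1}-s_n-T|+\sup_{t\le\tau}|\varphi_n(s_n+t)-\phi(t)|\le C\big(2^{-n}+e^{-\gamma/\epsilon}\big).\tag{6}$$

*If only finitely many particles ever return to the barrier, the term $e^{-\gamma/\epsilon}$ can be dropped, with $C$ depending on the motion.*

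For the potential of [1], with well frequencies $\omega_0$ and $\omega_1$, one has $\eta=0$ and $1/b=\omega_0\big(\omega_0+\omega_1\sqrt{1+Q/E_b}\big)$. Hence, for all fixed $c,\omega_0,\omega_1$,

$$V=\Big(\frac{c^2\omega_0\omega_1}{24}\Big)^{1/4}\Big(\frac Q{E_b}\Big)^{1/8}\Big[1+O\big((E_b/Q)^{1/4}\big)\Big].\tag{7}$$

We begin the proofs with a bound on the spreading of disturbances, of the kind introduced for classical lattices in [9]. Write the equations of motion as $\ddot\varphi_n=R_n(\varphi)+\chi_n$, where $\chi_n=F(\varphi_n)$ and $R_n$ collects the spring forces and $-P(\varphi_n)$. Let $|m-n|$ be the lattice distance and put $L=(4d+1)M$. Then $R_n(0)=0$ and

$$|R_n(\tilde\varphi)-R_n(\varphi)|\le L\max_{|m-n|\le1}|\tilde\varphi_m-\varphi_m|.$$

As an auxiliary device we also use *irreversible* motions, in which $\chi_n(t)=F(\max_{t'\le t}\varphi_n(t'))$; compare the irreversible links of [10]. They exist by the same compactness argument. In both kinds of motion $0\le\chi_n\le1$, with $\chi_n=0$ before $s_n$ and $\chi_n=1$ whenever $\varphi_n>b_+$.

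Extend all functions by zero to $t<0$, and let $I$ denote integration in time from $-\infty$. Then

$$\varphi_n=h_n+I^2R_n(\varphi),\qquad h_n=I^2\chi_n+[\varphi_n(0)+t\dot\varphi_n(0)]\,1_{t\ge0}.\tag{8}$$

For two motions, possibly shifted in time, put $v=\tilde\varphi-\varphi$ and $g=\tilde h-h$. Iteration of (8) gives

$$|v_n-g_n|\le\sum_{l\ge1}L^lI^{2l}\max_{|m-n|\le l}|g_m|.\tag{9}$$

The same inequality holds for one motion, with $v=\varphi$ and $g=h$.

Let $D_n$ be the distance from $n$ to the seed. At time $s_m+u$, the function $|h_m|$ is at most $u^2/2$, plus $M(1+u)$ if $m$ is in the seed. Suppose that all $h_m$ with $|m-n|\le l$ vanish before the time $t-\tau-2l\epsilon$, where $\tau\ge0$ and $z=\tau+\epsilon\le1$. From $y^k/k!\le(ey/k)^k$ we obtain

$$L^lI^{2l}\max_{|m-n|\le l}|h_m|\,(t)\le C(e^2Lz^2)^l\,\big(z^2+1_{l\ge D_n}\big).\tag{10}$$

**Lemma 1.** *There is $\tau_0>0$, depending only on $M$ and $d$, with the following property. In any ignited motion, true or irreversible, $|s_n-s_m|\le1.1\,\epsilon|n-m|$. If $D_n\ge3$, then $\dot\varphi_n\ge b/(4\epsilon)$ on $[s_n,s_n+\tau_0]$, so that $t_n(b_+)\le s_n+4\eta\epsilon$, and*

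$$\sum_{|m-n|=1}(s_n-s_m)_+^4=\epsilon^4[1+O(\rho)].\tag{11}$$

*Proof.* Let $t^*\ge2\epsilon$ be the supremum of the times $t$ for which $n\mapsto\min(s_n,t)$ has Lipschitz constant at most $2\epsilon$. We work at times $t\le t^*$. There (10) applies with $\tau=(t-s_n)_+$, so for small $z$

$$|\varphi_n-h_n|\le Cz^2\quad\text{for all }n,\qquad |\varphi_n-h_n|\le Cz^4,\ \ |R_n|\le Cz^2\quad\text{for }D_n\ge2.\tag{12}$$

Consider first the two layers next to the seed, for $t\le2\epsilon$. All displacements equal their initial values up to $O(\epsilon)$. If $D_n=1$, it follows that $\ddot\varphi_n\ge\frac12M^{-2}+\chi_n$. Such a particle passes the barrier by the time $C\epsilon^2$, and $\varphi_n\ge t^2/2-C\epsilon^3$.

If $D_n=2$, this bound and (12) give $\ddot\varphi_n\ge c^2t^2/2-C\epsilon^3$ until $s_n$. Hence $s_n\le1.1\epsilon$. Also $b\le s_n\dot\varphi_n(s_n)+C\epsilon^5$, so $\dot\varphi_n(s_n)\ge b/(3\epsilon)$.

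Now let $D_n\ge3$ and $t\le s_n$. Then $h_n=0$, and the neighbors have $0\le h_m\le2\epsilon^2$. Therefore $R_n(h)=c^2[1+O(\epsilon^2)]\sum_{|m-n|=1}h_m$. The quantity $I^2[R_n(\varphi)-R_n(h)]$ is bounded by the sum of the terms (10) with $l\ge2$, which is $O(\epsilon^6)$. With one integration fewer the bound is $O(\epsilon^5)$. Thus

$$\varphi_n=c^2\!\!\sum_{|m-n|=1}\!\!I^4\chi_m+O(\epsilon^6),\qquad \dot\varphi_n=c^2\!\!\sum_{|m-n|=1}\!\!I^3\chi_m+O(\epsilon^5).\tag{13}$$

Since $I^4\chi_m\le2\epsilon I^3\chi_m$, we again get $\dot\varphi_n(s_n)\ge b/(3\epsilon)$.

After $s_n$, any particle with $D_n\ge2$ has $\ddot\varphi_n\ge\chi_n-Cz^2$. During the time $4\eta\epsilon$ its velocity drops by at most $C\eta\epsilon^3$ and so stays above $b/(4\epsilon)$. The particle therefore passes $b_+$ within this time. From then on $\ddot\varphi_n\ge1/2$ until $s_n+\tau_0$, if $\tau_0$ is small enough.

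We insert this information about the neighbors into (13). For $D_n\ge3$ and $t\le\min(s_n,t^*)$,

$$\varphi_n(t)=\frac{c^2}{24}\Big[\sum_{|m-n|=1}(t-s_m)_+^4+O(\rho\epsilon^4)\Big].\tag{14}$$

The left side is at most $b=c^2\epsilon^4/24$, so $\min(s_n,t^*)\le s_m+1.1\epsilon$ for every neighbor $m$. The same is true for $D_n\le2$. If $t^*$ were finite, the Lipschitz constant would be at most $1.1\epsilon$ at $t^*$ and at most $2\epsilon$ at $t^*+0.9\epsilon$, a contradiction. Hence $t^*=\infty$, and (14) at $t=s_n$ gives (11). ∎

*Proof of Theorem 1.* Equation (11) is an upwind discretization of the eikonal equation $\sum_i|\partial_is|^4=\epsilon^4$. We use the usual comparison argument for such schemes [11].

The norm $\|\cdot\|$ is homogeneous and $C^1$ away from the origin, and the fourth powers of its partial derivatives add up to one. Hence

$$\Big|\sum_{|m-n|=1}(\|n\|-\|m\|)_+^4-1\Big|\le\rho$$

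outside a finite set $\Lambda$, which we take to contain all sites with $D_n\le2$. By (11), each site with $D_n\ge3$ has a neighbor with $s_m\le s_n-\epsilon/C$. The sets $\{n:s_n\le t\}$ are therefore finite.

Put $\epsilon_\pm=\epsilon(1\pm C\rho)$ with $C$ large. At a minimum of $s_n-\epsilon_-\|n\|$ over $\{s_n\le t\}$, every earlier neighbor satisfies $s_n-s_m\le\epsilon_-(\|n\|-\|m\|)$. This contradicts (11) unless $n\in\Lambda$. At a maximum of $s_n-\epsilon_+\|n\|$ over $\{\|n\|\le r\}$, every neighbor of smaller norm satisfies $s_n-s_m\ge\epsilon_+(\|n\|-\|m\|)$, so again $n\in\Lambda$. Since $t$ and $r$ are arbitrary, $s_n$ lies between $\epsilon_-\|n\|$ and $\epsilon_+\|n\|$ up to an additive constant. ∎

We now take $d=1$ and show that the front forgets how it was ignited. Every site $n\ge3$ has a neighbor that is earlier by $\epsilon/C$. If $s_{n+1}<s_n$ for some $n\ge2$, the descent would continue to the right forever, which is impossible. So (11) gives $s_n-s_{n-1}=\epsilon[1+O(\rho)]$ for $n\ge3$.

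For longer times we need a cruder form of (10). Put $\lambda=4\sqrt L$, so that $Le^{2\lambda\epsilon}/\lambda^2\le1/8$. By the inequality $y_+^k/k!\le\lambda^{-k}e^{\lambda y}$, the $l$th term of (9) for one motion at time $s_n+\tau$ is at most $Ce^{\lambda\tau}8^{-l}$. Using also the equation of motion, we get for $n\ge1$ and all real $\tau$

$$|\varphi_n(s_n+\tau)|+|\dot\varphi_n(s_n+\tau)|\le Ce^{\lambda\tau}.\tag{15}$$

For two ignited motions, each true or irreversible, define

$$\delta_n(\beta)=\tilde t_n(\beta)-t_n(\beta),\qquad \sigma_n=\int\delta_n\,d\mu,\qquad \xi_n=\max_{b\le\beta\le b_+}|\delta_n(\beta)-\sigma_{n-1}|\quad(n\ge4).$$

The mismatch $\xi_n$ is unchanged by time shifts, and $|\sigma_n-\sigma_{n-1}|\le\xi_n\le C\epsilon$. We say that particle $n$ *stays switched for a time $\tau_1$* if $\chi_n=1$ between $t_n(b_+)$ and $s_n+\tau_1$. By Lemma 1 this holds for $n\ge3$ with $\tau_1=\tau_0$. In irreversible motions it holds with $\tau_1=\infty$.

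**Lemma 2.** *Suppose that in both motions all particles $n\ge n_0\ge3$ stay switched for a time $\tau_1$, and let $0<\kappa<\tau_1$. For $n\ge4$ and $\tau\le\tau_1-\kappa$,*

$$\xi_n\le C\big(2^{-n}+e^{-\gamma/\epsilon}\big),\tag{16}$$

$$|\tilde\varphi_n(\tilde s_n+\tau)-\varphi_n(s_n+\tau)|\le Ce^{\lambda\tau}\big(2^{-n}+e^{-\gamma/\epsilon}\big),\tag{17}$$

*where $C$ and $\gamma$ may depend on $n_0$ and $\kappa$. If $\tau_1=\infty$, the terms $e^{-\gamma/\epsilon}$ are absent.*

*Proof.* Put $J=\min(n-n_0,\lfloor\kappa/2\epsilon\rfloor)$, or $J=n-n_0$ if $\tau_1=\infty$. For $J<2$ the bounds follow from $\xi_n\le C\epsilon$ and (15), so let $J\ge2$. At all times considered below, the particles with $|m-n|<J$ have not switched back. For them

$$g_m(t')=\frac12\int\big[(t'-\tilde t_m(\beta))_+^2-(t'-t_m(\beta))_+^2\big]\,d\mu(\beta).\tag{18}$$

Choose $\beta_*$ at which the maximum defining $\xi_n$ is attained. Exchanging the motions if necessary, we may assume that $\delta_n(\beta_*)-\sigma_{n-1}=\xi_n$. Shift the second motion so that $\delta_n(\beta_*)=0$. Then $\delta_n\le0$ and $\sigma_{n-1}=-\xi_n$. Moreover,

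$$|\delta_m|\le2\sum_{|i-n|\le l}\xi_i\qquad\text{for }|m-n|\le l<J,\tag{19}$$

and for $m\le n$ only the terms with $i\le n$ are needed.

At the time $t=t_n(\beta_*)$ we have $v_n(t)=0$. Up to this time $g_m=0$ for $m>n$. For $l\ge1$, all $h_m$ and $\tilde h_m$ with $|m-n|\le l$ vanish before $t-2l\epsilon$. By the mean value theorem,

$$R_n(\tilde\varphi)-R_n(\varphi)=\alpha_-v_{n-1}+\alpha_0v_n+\alpha_+v_{n+1},\qquad |\alpha_-|+|\alpha_0|+|\alpha_+|\le L,$$

and (12) gives $\alpha_-=c^2+O(\epsilon^2)$. Equations (8) and (9) now yield, at time $t$,

$$g_n+I^2(\alpha_-g_{n-1})+I^2(\alpha_0g_n)\le\sum_{l\ge2}L^lI^{2l}\max_{|m-n|\le l}|g_m|.\tag{20}$$

The first term on the left is nonnegative because $\delta_n\le0$. This sign is the reason why no bound on the steepness of the barrier is needed. The third term is $O(\eta^3\epsilon^3\xi_n)$, since $g_n$ vanishes before $t-4\eta\epsilon$. For the second term, note that $t-t_{n-1}(\beta)$ and $t-\tilde t_{n-1}(\beta)$ both equal $\epsilon[1+O(\rho)]$. By (18) and (19),

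$$I^2(\alpha_-g_{n-1})=-\frac{c^2\epsilon^3}6\int[1+O(\rho)]\,\delta_{n-1}\,d\mu\ge\frac{c^2\epsilon^3}6\big[\xi_n-C\rho(\xi_n+\xi_{n-1})\big].$$

Put $\theta=e^2L\epsilon^2$. By (18) and (19), a term on the right of (20) with $l<J$ is at most

$$2L^l\frac{(2l\epsilon)^{2l+1}}{(2l+1)!}\sum_{j=0}^l\xi_{n-j}\le C\epsilon\,\theta^l\sum_{j=0}^l\xi_{n-j}.$$

The terms with $l\ge J$ contain the seed and the whole uncontrolled tail. By (10) and $|g|\le|h|+|\tilde h|$, they add up to at most $C\theta^J$. Dividing (20) by $\epsilon^3$ and absorbing the small multiples of $\xi_n$, we obtain

$$\xi_n\le C\rho\,\xi_{n-1}+C\sum_{j=2}^{J-1}\theta^{j-1}\xi_{n-j}+C\epsilon\,\theta^{J-2}.\tag{21}$$

For small $\epsilon$ and $\eta$, the coefficients of $\xi_{n-j}$, weighted by $2^j$, add up to less than $1/2$. The last term is at most $C2^{-J}$. Induction on $n$ gives (16).

For (17), shift the second motion so that $\tilde s_n=s_n$. Then $|\sigma_{n-1}|\le\xi_n$, and (19) still holds. At time $s_n+\tau$ the $l$th term of (9), with $g_n$ counted as $l=0$, is at most $Ce^{\lambda\tau}8^{-l}$. For $l<J$, formula (18) multiplies this bound by the right side of (19). Summing over $l$ and using (16) gives (17). ∎

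*Proof of Theorem 2.* Let $\varphi^0$ be an irreversible motion ignited by the particle $n=0$. Apply Lemma 2, with $\tau_1=\infty$, to $\varphi^0_n$ and its translate $\varphi^0_{n+1}$. Here $\delta_n(b)=s^0_{n+1}-s^0_n$. For any two motions,

$$|\delta_{n+1}(b)-\delta_n(b)|\le2(\xi_n+\xi_{n+1}).\tag{22}$$

Hence $s^0_{n+1}-s^0_n=T+O(2^{-n})$ for some $T=\epsilon[1+O(\rho)]$. By (17), $\varphi^0_n(s^0_n+t)$ converges to a function $\phi(t)$, with error $O(e^{\lambda t}2^{-n})$. The accelerations are locally bounded, so the velocities converge as well. The limit satisfies (15) and

$$\ddot\phi=\mathcal C[\phi]-P(\phi)+\chi,\qquad \mathcal C[\phi](t)=W'(\phi(t-T)-\phi(t))-W'(\phi(t)-\phi(t+T)).\tag{23}$$

By (13), (14) and Lemma 1, $\phi<b$ for $t\le-T/2$ and $\dot\phi>0$ on $[-T/2,\tau_0]$. Thus $\chi=F(\phi)$ for $t\le\tau_0$, and $\chi=1$ for $t>4\eta\epsilon$. To obtain a true solution, we must show that $\phi$ never returns to $b_+$.

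This follows from the exact energy balance. The quantity

$$\mathcal N[\phi](t)=W(\phi(t-T)-\phi(t))+\int_{t-T}^tW'(\phi(s)-\phi(s+T))\,\dot\phi(s)\,ds$$

has derivative $-\dot\phi\,\mathcal C[\phi]$. Let $U_1$ be the continuation of the stable well, so that $U_1'=P-1$ everywhere and $U_1=U$ beyond $b_+$. Multiplying (23) by $\dot\phi$ and integrating from $-\infty$ gives

$$\tfrac12\dot\phi^2+U_1(\phi)+\mathcal N[\phi]=0\qquad(t\ge4\eta\epsilon).\tag{24}$$

Since $U_1\ge-Q$, the function $m(t)=\sup_{s\le t}\dot\phi(s)^2$ obeys $m(t)\le C+CT^2m(t+T)$. Iterating this and using (15) gives $m\le C$. Then $\phi$ is bounded, $\mathcal C[\phi]=O(T)$, and $\mathcal N=O(T^2)$. By Gronwall's inequality, $\phi=X+O(\epsilon)$ on bounded intervals of positive time.

Suppose that $\phi(t_r)=b_+$ at some $t_r>\tau_0$. For $|s|\le T$ we have $\phi(t_r+s)=O(T)$, and hence $\ddot\phi(t_r+s)=1+O(T)$. Also $-\eta b\le U_1(b_+)\le Cb^2$. Equation (24) first gives $\dot\phi(t_r)=O(T)$. This improves the bound on $\mathcal N(t_r)$ to $O(T^4)$, and (24) then gives $\dot\phi(t_r)=O(T^2)$. Thus $\dot\phi(t_r+s)=s+O(T^2)$, and

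$$\mathcal N(t_r)=\frac{c^2T^4}8-c^2\int_{-T}^0\Big(sT+\frac{T^2}2\Big)s\,ds+O(T^5)=\frac{c^2T^4}{24}+O(T^5)>\frac b2.$$

The left side of (24) is therefore positive, a contradiction. So $\phi(t-nT)$ solves the true equations of motion.

To identify the tail, we adapt the special solutions of equations with a small delay [12]. Write $\mathcal R=\mathcal C-P$. The equation

$$u(t)=\int_t^\infty(s-t)\big\{\mathcal R[\phi+u]-\mathcal R[\phi]+1-\chi\big\}(s)\,ds$$

is a contraction, with constant $1/8$, in the norm $\sup_{t\in\mathbb R}e^{\lambda t}|u(t)|$. The function $\psi=\phi+u$ solves $\ddot\psi=\mathcal R[\psi]+1$ on the whole line and is $O(e^{\lambda|t|})$. It approaches $\phi$ exponentially, together with its derivative, so it satisfies (24) for all $t$.

For large $t$ we have $\ddot\psi=1-P(\psi)+O(T)$ and $\frac12\dot\psi^2+U_1(\psi)=O(T^2)$. Over a few periods $\psi$ therefore follows a translate of $X$ to within $O(T)$ in $C^1$. In particular, $\dot\psi$ vanishes at two times $t'$ and $t''=t'+\Pi+O(T)$ at which $\psi=O(T)$.

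The difference $y(s)=\psi(t''+s)-\psi(t'+s)$ satisfies $\dot y(0)=0$ and $|\ddot y(s)|\le L\max_{j=0,\pm1}|y(s+jT)|$. Integrating twice from $s=0$ gives $\sup_se^{-\lambda|s|}|y(s)|\le\frac87|y(0)|$. Hence $|y|+|\dot y|\le C|y(0)|$ on $[-T,T]$, and the values of $\mathcal N[\psi]$ at $t'$ and $t''$ differ by at most $CT^2|y(0)|$. The values of $U_1(\psi)$ differ by at least $|y(0)|/2$. By (24), $y(0)=0$. Then $y\equiv0$, and $\psi$ is periodic.

Averaging (24) over a period gives

$$\mathcal E=Q-T\,\big\langle W'(\psi(s)-\psi(s+T))\,\dot\psi(s)\big\rangle.$$

Expansion in $T$ yields (5), which proves (a).

For (b), compare a true ignited motion with $\varphi^0$. Lemma 2 with $\tau_1=\tau_0$, together with (22), gives (6) for $\tau\le\tau_0/2$. To extend the range, put $\tau'=(\tau+\Pi)/2$, and let $X_*>0$ be the minimum of $X$ on $[\tau_0/2,\tau']$.

Suppose that all particles $n\ge n_0$ stay switched for a time $\tau_1\in[\tau_0,\tau']$. By (17) and $\phi=X+O(\epsilon)$, we have $\varphi_n(s_n+\tau_1-\kappa)\ge X_*/2$ for all $n$ beyond some larger constant. For a small fixed $\kappa$, the velocity bound (15) keeps these particles above $X_*/4>b_+$ until $s_n+\tau_1+\kappa$. After a bounded number of such steps $\tau_1$ exceeds $\tau'$, and (17) gives (6). The last assertion of (b) is the case $\tau_1=\infty$ of Lemma 2. ∎

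We can now test Eq. (1). The tail of a fast front is a long wave, with $V_{gr}\simeq c^2/V$, so (1) predicts $\mathcal E-Q\simeq c^2Q/V^2$. This agrees with (5) only if $\langle\dot X^2\rangle\simeq Q$. The virial theorem gives

$$\langle\dot X^2\rangle-Q=\big\langle\tfrac12(X-\varphi_f)U_1'(X)-U_1(X)-Q\big\rangle+O(b).$$

The average on the right vanishes for a parabolic well. It is positive for a well with a hardening quartic term. Relation (1) is therefore not universal, and (5) replaces it for fast fronts.

We finally turn to the whole nonstationary tail in the model simulated in [1]. It is the half-chain $n\ge0$ with a free end, $W(r)=c^2r^2/2$, $P(\varphi)=\varphi$ and $\eta=0$. Now $c>0$ and $0<b<1/2$ are arbitrary. One has $Q=\frac12-b$, $E_b=b^2/2$ and $\omega^2(k)=1+4c^2\sin^2(k/2)$.

Consider a velocity $V=1/T$ for which $\omega(k)=Vk$ has a single real root $k_0$. Put $\Omega=\omega(k_0)$ and $V_{gr}=\omega'(k_0)$, and assume that $|V_{gr}|<V$ and $\omega''(k_0)\ne0$. We call a motion with square-summable data *regular* if, for all large $t$, each $\varphi_n(t)-b$ has the sign of $t-s_n$, and $\sum_n|s_n-nT|<\infty$ after a shift of time. This formalizes the scenario of [1]: the front is stationary and the tail stays in the stable well. Define

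$$A_n(t)=\frac{e^{i(k_0n-\Omega t)}}2\Big[1+\operatorname{erf}\frac{n-V_{gr}t}{\sqrt{2i\omega''(k_0)t}}\Big],\qquad \Gamma=\max_{y\in\mathbb R}\tfrac12\big|1+\operatorname{erf}(e^{i\pi/4}y)\big|.$$

The number $\Gamma\approx1.17$ is the amplitude of the first bright fringe in diffraction by a straight edge [13].

**Theorem 3.** *(a) In a regular motion the velocity satisfies*

$$\Omega^2(1-V_{gr}/V)=\frac1{2Q},\tag{25}$$

*and, uniformly as $t\to\infty$ and $Vt-n\to\infty$,*

$$\varphi_n(t)=1-2Q\operatorname{Re}\big[A_n(t)+A_{-1-n}(t)\big]+o(1).\tag{26}$$

*(b) If $V_{gr}>0$, a regular motion can exist only when*

$$\frac Q{E_b}\le\frac{2\Gamma-1}{(\Gamma-1)^2}\approx46.\tag{27}$$

*(c) Conversely, let $V>\max|\omega'|$ and $V_{gr}>0$. Assume (25) and strict inequality in (27). Assume also that the classical profile of [2] is admissible, in the sense that it meets the level $b$ once and with positive slope. Then there is a regular motion with $s_n=nT$ exactly for all large $n$.*

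Equation (25) is the classical kinetic relation [2,3] for a single radiated mode. The theorem shows that it governs motions of finite energy, so it does not depend on an energy source at infinity, as was suggested in [1].

*Proof.* We use van der Corput's lemma [14]. If $|\Theta^{(j)}|$ is bounded below on an interval, with $j\ge2$, then $|\int e^{it\Theta}f\,dk|\le Ct^{-1/j}(\sup|f|+\operatorname{Var}f)$. By density, every free wave with square-summable data therefore tends to zero uniformly in $n$.

The response of the infinite chain to a unit force applied at the origin from $t=0$ on is

$$S_n(t)=\int_{-\pi}^\pi\frac{dk}{2\pi}\,e^{ikn}\,\frac{1-\cos\omega t_+}{\omega^2}.$$

Put $\Phi_n(t)=\sum_{m\ge0}S_{n-m}(t-mT)$. A regular motion differs from $\Phi_n+\Phi_{-1-n}$ by a free wave and by the response to a force whose $\ell^2$ norm is integrable in time. This difference tends to zero uniformly.

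Let $\nu(k)=k-\omega(k)T$ and $N=\lfloor t/T\rfloor+1$. Let $B_n$ be the Fourier coefficients of $\omega^{-2}$, whose sum is 1. Summing a geometric series gives

$$\Phi_n(t)=\sum_{m=0}^{N-1}B_{n-m}-\operatorname{Re}Y_n(t)+\operatorname{Re}Y_{n-N}(t-NT),\qquad Y_n(t)=\mathrm{p.v.}\!\oint\frac{dk}{2\pi}\frac{e^{i(kn-\omega t)}}{\omega^2(1-e^{-i\nu})},\tag{28}$$

where the integral runs over one period. The only pole is at $k_0$ modulo $2\pi$. Near it the amplitude equals $a/[i(k-k_0)]$ plus a smooth function, with $1/a=\Omega^2(1-V_{gr}/V)$.

For bounded $t$ and $n\to\pm\infty$, the Riemann–Lebesgue lemma gives $Y_n(t)=\pm\frac a2e^{i(k_0n-\Omega t)}+o(1)$. For $t\to\infty$, uniformly in $n$,

$$Y_n(t)=aA_n(t)-\tfrac a2e^{i(k_0n-\Omega t)}+o(1).\tag{29}$$

Indeed, the smooth part of the amplitude gives a free wave, which decays. In the pole part we replace $\omega$ by its quadratic Taylor polynomial and extend the integral to the whole line, which produces the error function. On $|k-k_0|\le r/\sqrt t$ the replacement costs $O(r^3/\sqrt t)$. Outside this interval both integrals are $O(1/r)$, by van der Corput's lemma with $j=2$. Taking $r=t^{1/8}$ proves (29).

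By (28) and (29), $\Phi_n(t)=\phi_c(t-nT)+o(1)$ uniformly near and ahead of the front. Here $\phi_c(\tau)=\sum_jS_j(\tau+jT)$ is the classical profile, which tends to 0 as $\tau\to-\infty$. The mirror term tends to zero in this region because $V_{gr}>-V$. Since $\varphi_n(s_n)=b$, Dirichlet's formula gives

$$b=\phi_c(0)=\lim_{n\to\infty}\oint\frac{dk}{2\pi\omega^2}\sum_{j=0}^n(\cos jk-\cos j\nu)=\frac{1-a}2.$$

Thus $a=2Q$, which is (25). Behind the front, (28) and (29) give (26).

For (b), note that $A_{-1-n}\to0$ uniformly when $V_{gr}>0$. As the first fringe passes a distant particle, the phase of $A_n$ makes a full turn while $|A_n|=\Gamma+o(1)$. The displacement then falls to $1-2Q\Gamma+o(1)$. Regularity requires $1-2Q\Gamma\ge b$, which is equivalent to (27).

For (c), consider the free wave

$$Z_j(t)=\oint\frac{dk}{2\pi}\,\nu'(k)\cos(kj-\omega t).$$

Since $\nu$ increases by $2\pi$ over a period, $Z_j(jT)$ equals 1 for $j=0$ and vanishes for all other $j$. Put

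$$\varphi_n(t)=\Phi_n(t)+\Phi_{-1-n}(t)+\sum_{j\ge n_0}y_j\big[Z_{n-j}(t-jT)+Z_{-1-n-j}(t-jT)\big].$$

The conditions $\varphi_n(nT)=b$ for $n\ge n_0$ read

$$y_n+\sum_{j\ge n_0}Z_{-1-n-j}((n-j)T)\,y_j=b-\Phi_n(nT)-\Phi_{-1-n}(nT).$$

Because $V>\max|\omega'|$, a small shift of the contour shows that $S_j$, $\dot S_j$ and $Z_j$ decay exponentially in $|j|$ for $|t|\le|j|T+O(1)$. By (25), the right side therefore decays exponentially in $n$. The kernel decays exponentially in $n+j$. For large $n_0$ the Neumann series gives a summable solution $y$. The added free wave then has finite energy and tends to zero uniformly, together with its velocity.

It remains to check the signs at large times. For bounded $\tau$, $\varphi_n(nT+\tau)$ converges to $\phi_c(\tau)$ in $C^1$ and equals $b$ at $\tau=0$. Admissibility therefore gives the correct sign of $\varphi_n-b$ near and ahead of the front. Far behind the front, (26) gives $\varphi_n\ge1-2Q\Gamma-o(1)>b$. From some time on, $\varphi$ thus solves the nonlinear equations. ∎

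Formula (26) makes the two tail patterns of [1] exact. Just behind the front the amplitude is $2Q$ and the mean energy is $2Q^2\Omega^2$, which equals (1) by (25). For $V_{gr}>0$ this wave fills the zone $V_{gr}t<n<Vt$, and the chain behind it relaxes to the stable state. For $V_{gr}<0$ the reflected wave doubles the mean energy in the zone $n<|V_{gr}|t$. In both cases the zones meet in a Fresnel edge of width $\sqrt t$. For small $k_0$, Eq. (25) reduces to $b\simeq c^2T^4/24$, in agreement with Theorem 2.

Theorems 2 and 3 together show that these two patterns are not the only ones. Fix $c$ and let $b$ be small. If, after some time, all particles behind an ignited front stayed beyond the barrier, the motion would be regular by the last assertion of Theorem 2. Its wavenumber would be small, so that $V_{gr}>0$ and $\omega''(k_0)>0$. This contradicts (27). Hence every ignited motion has particles back at or below the barrier at arbitrarily late times, while its front remains stationary to the accuracy (6).

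Several questions remain open. We have not computed the smallness threshold in Theorems 1 and 2, and the moderate values of $Q/E_b$ simulated in [1] are covered only by Theorem 3. The bound on $W''$ excludes the fronts driven by unboundedly stiffening springs found in [7]. We also do not know whether the term $e^{-\gamma/\epsilon}$ in (6) can be removed. For even $W$, the function $\phi(nT-t)$ is a reverse transition with the same velocity, so a disturbance in the tail need not fall behind the front.
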